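\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HHm}{\mathcal{H}_{\mathrm{m}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Eper}{\mathcal{E}^{\mathrm{per}}}
\newcommand{\Ene}{\mathcal{E}^{\mathrm{ne}}}
\newcommand{\Kap}{K^{\mathrm{ap}}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\trem}{trem}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Horocycle orbit closures of dimension $11/2$]
{Bounded tremors and horocycle orbit closures of dimension $11/2$}
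\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaika, Smillie and Weiss proved that the horocycle flow on the stratum
$\HH(1,1)$ has an uncountable chain of orbit closures of non-integer
Hausdorff dimension. We give a short proof, which also shows that the
dimension of their orbit closures is exactly $11/2$. The main new step
is a cup product inequality comparing the tremors of two nearby
surfaces. We also recover their two theorems on generic points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about the action of $G=\SL_2(\R)$ on strata of
translation surfaces was suggested by homogeneous dynamics. Write
\[
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
U=\{u_s\},\qquad B=\{g_tu_s\}.
\]
A point $x$ is \emph{generic} for a measure $\mu$ if
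$\frac1R\int_0^R\varphi(u_sx)\,ds\to\int\varphi\,d\mu$ as $R\to\infty$,
for all continuous compactly supported $\varphi$. Ratner \cite{Ra} showed
that the closure of a unipotent orbit in a homogeneous space of finite
volume is itself homogeneous, and that the orbit is generic for the Haar
measure of its closure. In strata, the orbit closures of $G$ and $B$ are
similarly regular \cite{Mc1,EMM}. Chaika, Smillie and Weiss \cite{CSW}
discovered that the analogy breaks down for the horocycle flow $U$. This
paper gives a short route to their examples.

\subsection{Main results}
Let $\HH$ be the space of area-one surfaces in $\HH(1,1)$, with labelled
singularities. Let $\EE\subset\HH$ be the locus of double covers of flat
tori branched at two points. It is closed, $G$-invariant and
five-dimensional, and we write $\mu_\EE$ for its $G$-invariant
probability measure in the Lebesgue class. Throughout, $\dim$ is
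Hausdorff dimension.

\begin{thm}\label{thm:main}
There are surfaces $q_a\in\HH$, $a>0$, such that
$\dim\overline{Uq_a}=11/2$ for every $a$, and
$\overline{Uq_a}\subsetneq\overline{Uq_b}$ whenever $a<b$.
\end{thm}

This contains \cite[Thm.~1.2]{CSW}. The bounds obtained there are
$11/2\le\dim<6$, and Arana-Herrera \cite{AH} asked for the exact value,
which to our knowledge had not been determined. The other two main
results of \cite{CSW}, Theorems 1.3 and 1.4 there, follow quickly from
the same construction.

\begin{thm}\label{thm:generic}
Each $q_a$ lies outside $\EE$ and is generic for $\mu_\EE$.
\end{thm}

\begin{thm}\label{thm:nongeneric}
There are $\varphi\in C_c(\HH)$ and a dense $G_\delta$ set of $q\in\HH$
for which $\frac1R\int_0^R\varphi(u_sq)\,ds$ has no limit as
$R\to\infty$, and for which $\{g_tq:t>0\}$ and $\{g_tq:t<0\}$ are both
dense.
\end{thm}

\subsection{Tremors}
Let $M_q$ be the surface corresponding to $q$. Call
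$f\in L^\infty(M_q;\R)$ \emph{invariant} if it is invariant under the
horizontal straightline flow. The \emph{tremor} $\trem_f(q)$ is obtained
by replacing the $1$-forms $(dx,dy)$ of $M_q$ with
\[
(dx+f\,dy,\ dy).
\]
The constant function $f=s$ gives $u_sq$. If $M_q$ consists of two tori
glued along a horizontal slit, and $f$ equals $s$ on one and $-s$ on the
other, the tremor shears the tori in opposite directions.

For $q\in\EE$ let $\iota$ be the deck involution of $M_q$, and call $f$
\emph{odd} if $f\circ\iota=-f$. Call $q$ \emph{aperiodic} if the torus
$M_q/\iota$ has no closed horizontal line.

\subsection{More detailed results}
The `spiky fish' of \cite{CSW} is the set
\[
\SF_a=\overline{\{\trem_f(q):\ q\in\EE\text{ aperiodic},\
f\text{ odd and invariant},\ |f|\le a\}}.
\]
Remark \ref{rem:same} checks that this agrees with the original
definition. Theorem \ref{thm:main} is the conjunction of the next two
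statements. The first is \cite[Thm.~1.8]{CSW}, and the second sharpens
\cite[Thm.~1.9]{CSW}.

\begin{thm}\label{thm:closure}
There are $q_0\in\EE$ without horizontal saddle connections and an odd
invariant function $f_0\ne0$ on $M_{q_0}$ such that, for every $a>0$, the
surface $q_a=\trem_{af_0}(q_0)$ satisfies
\[
\overline{Uq_a}=\SF_a\subset
\{\trem_f(q):\ q\in\EE,\ f\text{ odd and invariant},\ |f|\le a\}.
\]
Moreover $\SF_a\subsetneq\SF_b$ for $a<b$.
\end{thm}

\begin{thm}\label{thm:dim}
For every $a>0$ we have $\dim\SF_a=11/2$.
\end{thm}

The number $11/2$ arises as follows. The set $\SF_a$ is $\EE$ together
with segments attached along a subset of dimension $9/2$. Its dimension
could exceed $9/2+1$ only if the directions of the segments varied
wildly. But the direction at $q$ is a class $[f\,dy_q]$ in a fixed
symplectic plane, and for a nearby surface $q'$,
\begin{equation}\label{eq:idea}
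[f\,dy_q]\cdot[f'\,dy_{q'}]=\int ff'\,dy_q\wedge(dy_{q'}-dy_q)
=O(\dist(q,q')).
\end{equation}
So among segments of a definite length, the direction is a Lipschitz
function of the base point.

\subsection{Relation to earlier work}
Tremors and the sets $\SF_a$ are due to \cite{CSW}. So are the plan of
finding a dense orbit from long slits, Hedlund's theorem and Baire
category, and the plan of the proof of Theorem \ref{thm:nongeneric}. Our
argument is simpler in three places.

First, \eqref{eq:idea} reduces the upper bound on the dimension to
Masur's classical bound for non-ergodic directions. This replaces the
transverse systems, nondivergence estimates and covering theorem for
convex sets of \cite[\S\S11--12]{CSW}. Formula \eqref{eq:idea} is a
quantitative form of Katok's observation \cite{Ka} that two transverse
measures for the same foliation have zero cup product. Second, we need
only tremors with bounded density, and these can be written down in
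charts. In effect the comparison homeomorphism constructed in
\cite[\S5]{CSW} becomes the definition, and the continuity properties of
tremors come from weak-$*$ compactness in $L^\infty$. Third, we find the
dense orbit in a space of pairs (surface, tremor) which does not depend
on $a$. We do not treat the more general tremors of \cite{CSW}, and we
use no result of that paper.

The exchange of area between slits goes back to Veech \cite{V1} and to
Masur and Smillie (see \cite{MT}). Lemma \ref{lem:checker} is a version
of the checkerboard computation of \cite[\S10.1]{CSW}. Proposition
\ref{prop:slits} is a version of \cite[Prop.~3.5]{CSW}; we prove it
directly, by the rectangle argument underlying Masur's criterion
\cite{Ma2} (compare \cite{CE,Mc2}). The lower bound on the dimension
follows the scheme of \cite[\S11.1]{CSW}, with \cite{Ch} in place of
\cite{CHM}. For the passage between sets of directions and sets of
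parameters by slicing, compare \cite{AC,CM}.

Apart from standard facts about strata, Theorem \ref{thm:main} relies on
Hedlund's theorem and on the results stated as Theorems
\ref{thm:slicing} and \ref{thm:directions}. The rigidity theorems of
\cite{Ra,Mc1,EMM} enter only in \S\ref{sec:generic}.

\section{Basics}

\subsection{Period coordinates}
See \cite{FM,MT} for background. Fix a closed oriented surface $S$ of
genus two with a set $\Sigma$ of two labelled points. Let $\HHm$ be the
manifold of marked translation surfaces of type $(1,1)$ and any area. The
period map
\[
\dev:\HHm\to H^1(S,\Sigma;\R^2),\qquad \dev(q)=([dx_q],[dy_q]),
\]
is a local diffeomorphism. Forgetting the marking is locally a quotient
by a finite linear group, and does not change Hausdorff dimension. We use
three standard facts.

\begin{itemize}
\item[(P1)] Fix a triangulation of a surface by saddle connections. All
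nearby surfaces $q$ are obtained by changing the shapes of the triangles.
They therefore live on one triangulated surface $S$, on which $dx_q,dy_q$
are constant on each triangle and depend linearly on $\dev(q)$. In
particular $\|dy_q-dy_{q'}\|_\infty\le C\|\dev(q)-\dev(q')\|$.

\item[(P2)] If $\dev(q_n)\to\dev(q)$ and there are marking-preserving
$L_n$-bi-Lipschitz homeomorphisms $M_q\to M_{q_n}$ with $L_n\to1$, then
$q_n\to q$. Indeed, the pointed Riemann surfaces converge in
Teichm\"uller space, and a holomorphic $1$-form depends continuously on
its Riemann surface and its periods.

\item[(P3)] A subset of $\HH$ is precompact if and only if the length of
the shortest saddle connection is bounded below on it. This is the least
length of a homotopically nontrivial path with endpoints in $\Sigma$, so
an $L$-bi-Lipschitz homeomorphism preserving $\Sigma$ changes it by a
factor of at most $L$.
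\end{itemize}

\subsection{Bounded closed forms}\label{subsec:forms}
Call a bounded measurable $1$-form $\omega$ on $S$ \emph{closed} if near
every point, including those of $\Sigma$, it is the differential of a
Lipschitz function. Summing increments of these primitives along paths
defines $[\omega]\in H^1(S,\Sigma;\R)$. Stokes' theorem holds for
Lipschitz functions, so the cup product is given as usual by
\begin{equation}\label{eq:cup}
[\omega]\cdot[\omega']=\int_S\omega\wedge\omega'.
\end{equation}
If closed forms $\omega_n$ are uniformly bounded and converge weak-$*$ to
$\omega$, then $\omega$ is closed and $[\omega_n]\to[\omega]$. This
follows by applying the Arzel\`a--Ascoli theorem to local primitives.

\begin{lem}\label{lem:closed}
A function $f\in L^\infty(M_q)$ is invariant if and only if $f\,dy$ is
closed.
\end{lem}

\begin{proof}
On $M_q\sm\Sigma$, both conditions say that in each open coordinate
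rectangle $f$ is almost everywhere equal to a function of $y$. A singular
point has a neighborhood made of four half-squares
$(-\vre,\vre)\times\pm[0,\vre)$, glued along the horizontal prongs. If
$f$ is invariant, the primitives $F(y)=\int_0^yf$ on the four pieces
vanish on the prongs, so they fit together to a Lipschitz primitive.
\end{proof}

\section{Two tori glued along a slit}\label{sec:E}

From now on we rescale the surfaces in $\HH$ to have area two, so that
the quotient tori have area one. This commutes with $G$ and with tremors.

\subsection{The locus $\EE$}\label{subsec:E}
Let $\Lambda\subset\R^2$ be a unimodular lattice, $T=\R^2/\Lambda$ and
$v\in\R^2\sm\Lambda$. Define a double cover $M(\Lambda,v)$ of $T$ by
taking $T\times\{\pm1\}$ and changing sheets at each crossing of the
projection of the segment $[0,v]$, counted with multiplicity. It is
branched over $0$ and $v$. The sheet number is an odd function
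\[
\sigma_v:M(\Lambda,v)\to\{\pm1\}.
\]
We call $v$ a \emph{slit} if $[0,v]$ embeds in $T$. If $v$ is horizontal
then $\sigma_v$ is invariant. Clearly $gM(\Lambda,v)=M(g\Lambda,gv)$ for
$g\in G$.

For $p\in T$ let $\chi_{v,w}(p)=(-1)^{n(p)}$, where $n(p)$ is the number
of lifts of $p$ in the triangle with vertices $0,v,w$.

\begin{lem}\label{lem:triangle}
For $v,w\notin\Lambda$, consider the map $M(\Lambda,v)\to M(\Lambda,w)$
given almost everywhere by
$(p,\epsilon)\mapsto(p,\epsilon\chi_{v,w}(p))$.
\begin{enumerate}
\item[(i)] If $w-v\in2\Lambda$, it is an isomorphism of translation
surfaces, under which $\sigma_w=\sigma_v\chi_{v,w}$.
\item[(ii)] If $w-v$ is horizontal, it is a measure-preserving conjugacy
of the horizontal flows.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\chi_{v,w}$ changes sign at each crossing of the projection
of $[0,v]$, $[0,w]$ or $[v,w]$. In case (i) the third side runs twice
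around a loop, so it contributes nothing. In case (ii) almost every
horizontal line misses it.
\end{proof}

Double covers of $T$ branched over $0$ and $v$ correspond to the four
classes in $H_1(T,\{0,v\};\Z/2)$ with nonzero boundary, which are the
classes of $[0,v+\ell]$ for $\ell\in\Lambda/2\Lambda$. Thus
\begin{equation}\label{eq:E}
\EE=\{(\Lambda,\,v\bmod2\Lambda):v\notin\Lambda\}.
\end{equation}
A surface is aperiodic when $\Lambda$ has no nonzero horizontal vector.
The remaining surfaces form a countable union $\Eper$ of four-dimensional
submanifolds. On an aperiodic surface the horizontal flow of $T$ is
uniquely ergodic, and hence
\begin{equation}\label{eq:even}
\text{every invariant function $f$ with $f\circ\iota=f$ is constant.}
\end{equation}

A \emph{chart} will mean a small open set $W\subset\EE$, presented as in
(P1) using a triangulation lifted from the torus. Then $\iota$ is the
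same involution of $S$ for all $q\in W$, and it fixes $\dev(q)$. We put
$\dist(q,q')=\|\dev(q)-\dev(q')\|$ on $W$. Let $V$ be the
$(-1)$-eigenspace of $\iota$ in $H^1(S,\Sigma;\R)$. It has dimension
$5-3=2$, and maps onto the $(-1)$-eigenspace in $H^1(S;\R)$, which has
dimension $4-2=2$. The two eigenspaces in $H^1(S;\R)$ are orthogonal for
the cup product, so \emph{the cup product is an area form on the plane
$V$}.

\subsection{Changing the slit}

\begin{lem}\label{lem:checker}
Let $\ell\in\Lambda$ be primitive, suppose $A=|\det(v,\ell)|$ lies in
$(0,1)$, and let $k\ge1$ be an integer. Then $w=v+2k\ell$ is a slit, and
$\int_T\chi_{v,w}=1-A$.
\end{lem}

\begin{proof}
Since $\ell$ is primitive, $\det(\Lambda,\ell)=\Z$ and $0<A<1$, the map
$(s,r)\mapsto sv+r\ell$ embeds $[0,1]\times\R/\Z$ in $T$ as a cylinder of
area $A$. The segment $[0,w]$ is the graph $r=2ks$, so it is embedded.
The triangle is $\{0\le s\le1,\ 0\le r\le2ks\}$, so $\chi_{v,w}=1$ off
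the cylinder. For $0<r<1$ the point $(s,r)$ has $\lfloor2ks-r\rfloor+1$
lifts in the triangle. For fixed $r$ this number is even for exactly half
of the $s\in[0,1]$. Hence the cylinder contributes zero to the integral.
\end{proof}

\begin{prop}\label{prop:slits}
Let $M=M(\Lambda,v)$ be aperiodic and let $\sigma:M\to\{\pm1\}$ be odd
and invariant. Then there are slits $w_n\in v+2\Lambda$, whose slopes
tend to zero, such that $\pm\sigma_{w_n}\to\sigma$ in $L^1$ for a
suitable choice of signs.
\end{prop}

\begin{proof}
\textbf{Step 1. Renormalization.}
Each nonzero vector of $\Lambda$ eventually becomes long under $g_{-t}$,
and a unimodular lattice cannot contain two independent vectors shorter
than $1$. So there are $t_n\to\infty$ for which
$\Lambda_n=g_{-t_n}\Lambda$ has no nonzero vector shorter than $1$.
Passing to a subsequence, we have $\Lambda_n\to\Lambda'$, and we can
choose $w_n\in v+2\Lambda$ such that $v_n=g_{-t_n}w_n$ converges to some
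$v'$. If $v'\in2\Lambda'$, we change the $w_n$ so that $v'=0$.

Let $M'$ be the double cover of $(\R^2/\Lambda')\sm\{0,v'\}$ defined by
changing sheets along $[0,v']$; this makes sense even if
$v'\in\Lambda'$. Unless $v'\in2\Lambda'$, some loop crosses the segment
an odd number of times, and $M'$ is connected. Linear maps tending to the
identity carry $\Lambda'$ to $\Lambda_n$. Away from shrinking
neighborhoods of the punctures, they lift to $\iota$-equivariant
embeddings of $M'$ in $M_n=g_{-t_n}M=M(\Lambda_n,v_n)$. We regard
$\sigma$ as a function on $M_n$, and let $\sigma^{(n)}$ be its pullback
to $M'$.

\smallskip
\textbf{Step 2. On each small disc $D\subset M'$, the function
$\sigma^{(n)}$ is constant outside a set of area $o(1)$.}
The image of $D$ lies in a coordinate square of $M_n$ whose side
$\rho\le1$ does not depend on $n$. In this square $\sigma$ is a function
of $y$. The vertical flow on $M_n$ is the vertical flow $\phi_r$ on $M$
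slowed down by the factor $e^{t_n}$. Therefore
\[
\int_0^\rho\!\!\int_0^\rho|\sigma(y)-\sigma(y')|\,dy\,dy'
\le2\sup_{|r|\le e^{-t_n}}\|\sigma\circ\phi_r-\sigma\|_{L^1(M)},
\]
which tends to zero by continuity of translation in $L^1$. As
$\sigma=\pm1$, the claim follows.

\smallskip
\textbf{Step 3. Conclusion.}
For large $n$, the constants in Step 2 agree for two given overlapping
discs, and are opposite for $D$ and $\iota D$. So no finite chain of
overlapping discs joins $D$ to $\iota D$. Hence $M'$ is disconnected,
$v'=0$, and $M'$ consists of two punctured tori. Since $v_n\to0$, the
vector $w_n$ is eventually a slit. Its vertical component tends to zero
while $|w_n|\ge\dist(v,2\Lambda)>0$, so its slope tends to zero.

Finally, a connected finite union of small discs covers all but an
arbitrarily small area of one component of $M'$. For large $n$ its image
in $M_n$ misses the slit, so $\sigma_{w_n}$ is constant on it. By Step 2,
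so is $\sigma$, outside a set of area $o(1)$. Both functions are odd, so
$\min_\pm\|\sigma\pm\sigma_{w_n}\|_1\to0$.
\end{proof}

\section{Tremors}

\subsection{Definition and first properties}

\begin{prop}\label{prop:trem}
Let $q\in\HHm$ and let $f$ be invariant. The forms $(dx+f\,dy,dy)$ define
a translation structure $\trem_f(q)\in\HHm$ on the same marked surface,
with the same area measure and horizontal flow. Moreover:
\begin{enumerate}
\item[(i)] The identity map is $(1+\|f\|_\infty)$-bi-Lipschitz, and
$\dev(\trem_fq)=\dev(q)+([f\,dy],0)$.
\item[(ii)] We have $\trem_{f'}(\trem_fq)=\trem_{f+f'}(q)$ and
$g_t\trem_f(q)=\trem_{e^{2t}f}(g_tq)$, and $\trem_s(q)=u_sq$ for constant
$s$. In particular tremors commute with $U$.
\item[(iii)] If $\|f_n\|_\infty\to0$ then $\trem_{f_n}(q)\to q$.
\end{enumerate}
\end{prop}

\begin{proof}
In a coordinate rectangle write $f\,dy=dF(y)$, and take
$(x,y)\mapsto(x+F(y),y)$ as the new chart. This map preserves area and
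horizontal translation. Both it and its inverse $(x,y)\mapsto(x-F(y),y)$
are $(1+\|f\|_\infty)$-Lipschitz. Local primitives differ by constants,
so the new transition maps are translations. At a singularity we use the
primitive from Lemma \ref{lem:closed}. Each half-square is then mapped
onto a neighborhood of $0$ in its half-plane, by the identity on the
prongs, so we again get a cone point of angle $4\pi$. This proves the
first assertion and (i). For (ii), compare the $1$-forms on the two
sides. Item (iii) follows from (i) and (P2).
\end{proof}

\subsection{The space of bounded tremors}
Let $\NN$ be the space of pairs $(q,\beta)$, with $q\in\EE$ and
$\beta\in H^1(M_q,\Sigma;\R)$ odd, up to isomorphism. Over a chart it is
$W\times V$ modulo $\beta\mapsto-\beta$, and we compute in $W\times V$.
The group $U$ acts continuously by $u(q,\beta)=(uq,\beta)$. Set
\[
K=\{(q,[f\,dy_q]):\ q\in\EE,\ f\text{ odd and invariant},\ |f|\le1\}
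\subset\NN .
\]
Let $\Kap$ be the part of $K$ over aperiodic surfaces, and let
$X=\overline{\Kap}$. These sets are $U$-invariant, because $U$ changes
neither $dy$ nor the horizontal flow.

\begin{lem}\label{lem:compact}
Let $q_n\to q$ in a chart, and let $f_n$ be odd and invariant for $q_n$,
with $|f_n|\le1$. If $f_n\to f$ weak-$*$ on $S$, then $f$ is odd and
invariant for $q$, and $[f_n\,dy_{q_n}]\to[f\,dy_q]$. Consequently $K$ is
closed, $X\subset K$, and the projection $K\to\EE$ is proper.
\end{lem}

\begin{proof}
By (P1), $dy_{q_n}\to dy_q$ uniformly, so $f_n\,dy_{q_n}\to f\,dy_q$
weak-$*$. Now apply \S\ref{subsec:forms}. The last assertion follows from
weak-$*$ compactness of the unit ball of $L^\infty(S)$.
\end{proof}

\begin{prop}\label{prop:Phi}
For $a>0$, the map
\[
\Phi_a:K\to\HH,\qquad\Phi_a(q,[f\,dy])=\trem_{af}(q),
\]
is well defined, continuous, proper and $U$-equivariant, and it preserves
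the Hausdorff dimension of subsets. In particular $\SF_a=\Phi_a(X)$.
\end{prop}

\begin{proof}
For $\beta\in V$, let $\xi_\beta$ be the vector field on $\HHm$ which
equals $(\beta,0)$ in period coordinates. Take $\beta=[f\,dy]$. By
Proposition \ref{prop:trem}, the path $s\mapsto\trem_{sf}(q)$ is
continuous and has periods $\dev(q)+(s\beta,0)$. So it is the integral
curve of $\xi_\beta$ through $q$, and depends only on $(q,\beta)$.

By smooth dependence of solutions of differential equations on
parameters, flowing $q$ along $\xi_\beta$ for time $a$ defines a smooth
map on an open neighborhood of $K$ in $W\times V$. In coordinates it is
$(q,\beta)\mapsto\dev(q)+(a\beta,0)$. Since $\dev(q)$ is even and $\beta$
is odd, it is an immersion. Thus $\Phi_a$ is continuous and preserves
dimension. Equivariance is Proposition \ref{prop:trem}(ii).

If $\Phi_a(q,\beta)$ stays in a compact set, then so does $q$, by
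Proposition \ref{prop:trem}(i) and (P3). So $\Phi_a$ is proper by Lemma
\ref{lem:compact}. Hence $\Phi_a(X)=\overline{\Phi_a(\Kap)}=\SF_a$.
\end{proof}

\begin{remark}\label{rem:same}
In \cite{CSW} tremors are defined as integral curves of the fields
$\xi_\beta$, so ours agree with theirs. The set in \cite[Thm.~1.8]{CSW}
is the closure of the tremors of aperiodic $q\in\EE$ by all signed
transverse measures of total variation at most $a$. Such measures have no
atoms, as there are no horizontal loops. If $m$ is a finite horizontally
invariant measure on $M_q$, then $m+\iota_*m$ is a multiple of area, by
unique ergodicity on the torus. So the signed transverse measures are the
forms $f\,dy$ with $f$ invariant. By \eqref{eq:even}, $f=s+f^-$ with
$f^-$ odd and with $s$ and $c=|f^-|$ constant. The total variation is the
mean of $|f|$, namely $\max(|s|,c)$, and
$\trem_f(q)=\trem_{f^-}(u_sq)$. Hence that set is $\SF_a$.
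\end{remark}

\section{The horocycle orbit closure}\label{sec:closure}

In this section we prove Theorem \ref{thm:closure} by finding a dense
$U$-orbit in $X$. Let $e_1=(1,0)$, and for $H>0$ set
\[
Y_H=\{(M(\Lambda,He_1),[\sigma_{He_1}dy]):\ He_1\text{ is a slit for }
\Lambda\}\subset K.
\]
The lattices allowed here form an open $U$-invariant set. The pair
depends on $\Lambda$ equivariantly, and also continuously: the class
vanishes on the slit, and equals $\pm[dy]$ on loops in the two tori.
Hedlund's theorem \cite{He} says that a unimodular lattice with no
nonzero horizontal vector has a dense $U$-orbit in the space of
unimodular lattices. So $Y_H$ contains a dense $U$-orbit lying in $\Kap$,
and in particular $Y_H\subset X$.

\begin{prop}\label{prop:dense}
Every neighborhood of a point of $X$ meets $Y_H$ for all large $H$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:closure} assuming Proposition
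\ref{prop:dense}]
Any two nonempty open subsets of $X$ meet a common $Y_H$, so some
$U$-orbit visits both. Thus $UO$ is open and dense in $X$ for each
nonempty open $O\subset X$. Let $O$ run over a countable base. As $X$ is
locally compact, Baire's theorem gives a point
\[
x_0=(q_0,[f_0\,dy])\in X\quad\text{with}\quad\overline{Ux_0}=X.
\]
Here $f_0\neq0$ because $X\supset Y_H$. Also $\overline{Uq_0}=\EE$,
because $X$ contains the zero section. So $q_0$ has no horizontal saddle
connection, since the surfaces having one of length at most $L$ form a
closed $U$-invariant proper subset of $\EE$. By Proposition
\ref{prop:Phi}, the surface $q_a=\Phi_a(x_0)$ satisfies
\[
\overline{Uq_a}=\Phi_a(X)=\SF_a\subset\Phi_a(K).
\]

Clearly $\SF_a\subset\SF_b$ for $a<b$. Suppose equality holds. By
Proposition \ref{prop:trem}(ii), $g_t\SF_c=\SF_{e^{2t}c}$ for all $c$.
Taking $e^{2t}=a/b$ and iterating, we get $\SF_b=\SF_{b(a/b)^n}$ for all
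$n$. So for $p\in\SF_b$ there are $f_n$ with $\|f_n\|_\infty\to0$ and
$\trem_{-f_n}(p)\in\EE$. By Proposition \ref{prop:trem}(iii), $p\in\EE$.
Thus $\dim\SF_b\le5$. This contradicts Theorem \ref{thm:dim}, whose proof
does not use the present section.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
The set $X'$ of points of $\NN$ having the stated property is closed. So
it suffices to show that $\Kap\subset X'$.

\smallskip
\textbf{Step 1. If $q=M(\Lambda,v)$ with $v$ a horizontal slit, and
$0\le c\le1$, then $(q,c[\sigma_v\,dy])\in X'$.}
As $X'$ is closed, we may assume that $q$ is aperiodic and $0<c<1$. Given
any sequence $H_n\to\infty$, we must find points of $Y_{H_n}$ which
accumulate at $(q,c[\sigma_v\,dy])$.

The $y$-coordinates of primitive vectors of $\Lambda$ are dense in $\R$.
Indeed, there are bases $\ell',\ell''$ in which $\ell'$ has arbitrarily
small nonzero $y$-coordinate, and all the vectors $\ell''+j\ell'$ are
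primitive. Since $\Lambda$ is discrete, we can therefore choose primitive
$\ell_n=(x_n,y_n)$ with
\[
|\det(v,\ell_n)|=|v|\,|y_n|\to1-c,\qquad x_n\to+\infty .
\]
Repeating terms, we arrange that $x_n/H_n\to0$. Put
$k_n=\lceil H_n/(2x_n)\rceil$ and $w_n=v+2k_n\ell_n$. Then
$w_n/H_n\to e_1$, so there are $h_n\in G$ with $h_n\to\mathrm{Id}$ and
$h_nw_n=H_ne_1$. By Lemma \ref{lem:checker}, $w_n$ is a slit for large
$n$, so
\[
(h_nq,[\sigma_{w_n}dy_{h_nq}])\in Y_{H_n}.
\]
Along a subsequence $\sigma_{w_n}=\sigma_v\chi_{v,w_n}$ has a weak-$*$
limit $f$. By Lemma \ref{lem:compact}, $f$ is odd and invariant for $q$,
and our points converge to $(q,[f\,dy])$. By \eqref{eq:even},
$f\sigma_v$ is constant, and by Lemma \ref{lem:checker} its value is
$\lim\int_T\chi_{v,w_n}=c$. So $f=c\sigma_v$, as required.

\smallskip
\textbf{Step 2. The general case.}
Let $(q,[f\,dy])\in\Kap$. By \eqref{eq:even}, $|f|$ is a constant
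$c\le1$. If $c>0$, apply Proposition \ref{prop:slits} to $f/c$, and
choose rotations $h_n\to\mathrm{Id}$ which make $w_n$ horizontal. The
points $(h_nq,c[\sigma_{w_n}dy_{h_nq}])$ lie in $X'$ by Step 1, and
converge in $\NN$ to $(q,[f\,dy])$ by Lemma \ref{lem:compact}.

If $c=0$, it suffices by Step 1 to see that surfaces with a horizontal
slit are dense in $\EE$. For almost every $(\Lambda,v)$, no vector of
$v+2\Lambda$ is parallel to a nonzero vector of $\Lambda$. All vectors of
$v+2\Lambda$ are then slits, and an arbitrarily small rotation makes one
of them horizontal.
\end{proof}

\section{The Hausdorff dimension}\label{sec:dim}

In this section we prove Theorem \ref{thm:dim}. By Proposition
\ref{prop:Phi} and the inclusions $\Kap\subset X\subset K$, it suffices
to show that
\begin{equation}\label{eq:goal}
\dim\Kap\ge11/2\qquad\text{and}\qquad\dim K\le11/2 .
\end{equation}
Recall that Lipschitz maps do not increase dimension, that the dimension
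of a countable union is the supremum of the dimensions, and that taking
the product with an interval adds one to the dimension. We quote two
further results.

\begin{thm}[Marstrand]\label{thm:slicing}
Let $N\subset\R^2$ be a Borel set and let $d>0$.
\begin{enumerate}
\item[(i)] If a set of horizontal lines of positive measure meet $N$ in
dimension at least $d$, then $\dim N\ge1+d$.
\item[(ii)] If $\dim N>1+d$, then in almost every direction some line
meets $N$ in dimension at least $d$.
\end{enumerate}
\end{thm}

See \cite[Ch.~7]{Fa} for (i), and \cite{Mar} or \cite[Thms.~8.13 and
10.10]{Mat} for (ii).

\begin{thm}\label{thm:directions}
Consider the set of directions in which the straightline flow on a given
translation surface is not ergodic with respect to area.
\begin{enumerate}
\item[(i)] \textup{(Masur \cite{Ma2})} This set has dimension at most
$1/2$.
\item[(ii)] \textup{(Cheung \cite[Thm.~1 and \S2.1]{Ch})} For the surface
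$M(\Z^2,(\lambda,0))$ it has dimension $1/2$ whenever $\lambda\in(0,1)$
is Diophantine, and so for almost every $\lambda\in(0,1)$.
\end{enumerate}
\end{thm}

\subsection{The non-ergodic surfaces}
Let $\Ene$ be the set of aperiodic $q\in\EE$ whose horizontal flow is not
ergodic with respect to area. Let $\EE^*$ be the set of $q\in\EE$ such
that $(q,\beta)\in K$ for some $\beta\ne0$.

\begin{prop}\label{prop:base}
We have $\Ene=\EE^*\sm\Eper$ and $\dim\Ene=\dim\EE^*=9/2$.
\end{prop}

\begin{proof}
By \eqref{eq:even}, an aperiodic surface lies in $\Ene$ exactly when it
has an odd invariant function $f\neq0$. We check that then
$[f\,dy]\ne0$. Otherwise $f\,dy=dF$ for a Lipschitz function $F$ on $M_q$
which vanishes on $\Sigma$ and is therefore odd. The function $F^2$
descends to a continuous function on $T$ which is constant on horizontal
lines and vanishes at the branch points. So $F=0$, a contradiction. This
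proves the first assertion. Since $\dim\Eper=4$, it remains to compute
$\dim\Ene$.

For $z=(z_1,z_2)\in\R^2\sm\Z^2$ write $M_z=M(\Z^2,z)$. The map
$(g,z)\mapsto gM_z$ is a local diffeomorphism from
$G\times(\R^2\sm\Z^2)$ onto $\EE$. On the open set where $g^{-1}e_1$ is
not horizontal, define
\[
P(g,z)=(\alpha,\tau),\qquad\text{where }g^{-1}e_1\text{ is parallel to }
(\alpha,1)\text{ and }\tau=z_1-\alpha z_2 .
\]
This is a submersion onto $\R^2$. The aperiodic surfaces are those with
$\alpha$ irrational. Up to a constant time change, the horizontal flow on
$gM_z$ is the flow on $M_z$ in direction $(\alpha,1)$. By Lemma
\ref{lem:triangle}(ii), moving $z$ in that direction does not affect
ergodicity. So the preimage of $\Ene$ is $P^{-1}(N)$ for a set
$N\subset\R^2$, and
\[
\dim\Ene=\dim N+3 .
\]
The set $\EE^*$ is $\sigma$-compact, because $K$ is closed. So $N$ is
obtained from a $\sigma$-compact set by deleting the points with rational
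$\alpha$, and is Borel.

For $z\notin\Z^2$, the line $\tau=z_1-\alpha z_2$ meets $N$ in a copy of
the set of non-ergodic irrational directions of $M_z$. By Masur's
theorem, every line of finite non-integer slope thus meets $N$ in
dimension at most $1/2$. Theorem \ref{thm:slicing}(ii) gives
$\dim N\le3/2$. By Cheung's theorem, the line $\tau=\lambda$ meets $N$ in
dimension $1/2$ for almost every $\lambda\in(0,1)$. Theorem
\ref{thm:slicing}(i) gives $\dim N\ge3/2$.
\end{proof}

Cover $\EE$ by countably many charts. Over a chart $W$, choose
coordinates on $V$ in which
$\beta\cdot\beta'=\beta_1\beta_2'-\beta_2\beta_1'$. For $i\in\{1,2\}$ and
$n\ge1$ let
\[
K_{i,n}=\{(q,\beta)\in K:\ q\in W,\ |\beta_i|\ge1/n\},
\]
and let $E_{i,n}\subset W$ be its projection. As $W,i,n$ vary, the
countably many sets $K_{i,n}$ cover the complement of the zero section in
$K$, and the union of the $E_{i,n}$ is $\EE^*$.

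\subsection{The lower bound}
The fibers of $K$ are preserved by scalars in $[-1,1]$. So the image of
$\Kap$ under the Lipschitz map $(q,\beta)\mapsto(q,\beta_i)$ contains
$(E_{i,n}\sm\Eper)\times[-1/n,1/n]$. Taking the supremum over $W,i,n$
gives $\dim\Kap\ge\dim\Ene+1=11/2$.

\subsection{The upper bound}

\begin{lem}\label{lem:key}
For each chart $W$ there is $C$ such that
$|\beta\cdot\beta'|\le C\dist(q,q')$ for all
$(q,\beta),(q',\beta')\in K$ with $q,q'\in W$.
\end{lem}

\begin{proof}
Write $\beta=[f\,dy_q]$ and $\beta'=[f'\,dy_{q'}]$ with $|f|,|f'|\le1$.
Both forms are closed on $S$, by Lemma \ref{lem:closed}. By
\eqref{eq:cup}, and since $dy_q\wedge dy_q=0$,
\[
\beta\cdot\beta'=\int_Sff'\,dy_q\wedge dy_{q'}
=\int_Sff'\,dy_q\wedge(dy_{q'}-dy_q).
\]
Now use (P1).
\end{proof}

For two points of $K_{1,n}$ the lemma gives
\[
\left|\frac{\beta_2}{\beta_1}-\frac{\beta_2'}{\beta_1'}\right|
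=\frac{|\beta\cdot\beta'|}{|\beta_1\beta_1'|}\le Cn^2\dist(q,q').
\]
So on $K_{1,n}$ we have $\beta_2/\beta_1=\theta(q)$ for a Lipschitz
function $\theta:E_{1,n}\to\R$. Hence $K_{1,n}$ lies in the image of
$E_{1,n}\times\R$ under the locally Lipschitz map
$(q,r)\mapsto(q,(r,r\theta(q)))$, and
\[
\dim K_{1,n}\le\dim\EE^*+1=11/2 .
\]
The same holds for $K_{2,n}$, and the zero section has dimension $5$.
This proves \eqref{eq:goal}, and completes the proofs of Theorems
\ref{thm:dim}, \ref{thm:closure} and \ref{thm:main}.\qed

\section{Generic and non-generic points}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Since $\dim\overline{Uq_a}>5$, we have $q_a\notin\EE$. By \eqref{eq:E},
$\EE$ is an open dense subset of full measure in the homogeneous space
\[
(G\ltimes\R^2)/(\SL_2(\Z)\ltimes2\Z^2),
\]
and $\mu_\EE$ is its Haar measure. We saw in \S\ref{sec:closure} that
$Uq_0$ is dense, so $q_0$ is generic for $\mu_\EE$ by Ratner's theorem
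\cite{Ra}.

Let $m$ be a weak-$*$ limit point, as $R\to\infty$, of the measures
$\frac1R\int_0^R\delta_{u_sx_0}\,ds$ on $K$. As $K\to\EE$ is proper, $m$
projects to $\mu_\EE$. By Proposition \ref{prop:base},
$\mu_\EE(\EE^*)=0$, so $m$ is the copy of $\mu_\EE$ on the zero section.
Thus $x_0$ is generic for this measure. The map $\Phi_a$ is proper and
equivariant, and $\Phi_a(q,0)=q$. Hence $q_a=\Phi_a(x_0)$ is generic for
$\mu_\EE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nongeneric}]
By \cite[Thm.~2.1]{EMM}, $\overline{Bq}=\overline{Gq}$ for all $q\in\HH$.
By \cite{Mc1}, a $G$-orbit closure other than $\HH$ has dimension at most
$5$. Since $\overline{Bq_1}\supset\SF_1$, the orbit $Bq_1$ is dense. All
its points are generic for $\mu_\EE$, because $B$ preserves $\mu_\EE$ and
$g_tu_sg_{-t}=u_{e^{2t}s}$.

The Masur--Veech probability measure $\mu_\HH$ has full support. It is
ergodic for $\{g_t\}$ \cite{Ma1,V2}, and hence for $U$ by the Mautner
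phenomenon. So the points generic for $\mu_\HH$ are also dense. Choose
$\varphi\in C_c(\HH)$ vanishing on $\EE$ with
$\int\varphi\,d\mu_\HH=1$. The functions
$A_R(q)=\frac1R\int_0^R\varphi(u_sq)\,ds$ are continuous, so for each $n$
the sets
\[
\bigcup_{R>n}\{A_R<1/3\}\qquad\text{and}\qquad\bigcup_{R>n}\{A_R>2/3\}
\]
are open and dense. On the intersection of all these sets $A_R$ has no
limit. By ergodicity, the points whose forward and backward
$g_t$-trajectories are both dense form another dense $G_\delta$ set, and
we intersect with it.
\end{proof}

\end{document}
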